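\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\HZ}{H_{\Z}}
\newcommand{\HR}{H_{\R}}
\newcommand{\Es}{E_{\rm sep}}
\newcommand{\RG}{\mathbf R\Gamma_{\m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Cographic rings and acyclic orientations]{Cographic toric face rings\\
and acyclic orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Casalaina-Martin, Kass and Viviani
that identify the cographic ring of a graph with a ring of torus invariants
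and describe its singularities. The main simplification concerns the
Gorenstein property, which we read off from the \v Cech complex of a product
of nodes. The argument does not use Voronoi polytopes, shellings, or the
theorems of Hochster and Danilov--Stanley on semigroup rings.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a direct route to the basic properties of the cographic ring
$R(\Gamma)$ of a finite graph $\Gamma$. Casalaina-Martin, Kass and Viviani
introduced the ring in \cite{CMKV}, and showed in \cite{CMKVb} that it governs
the singularities of compactified Jacobians of nodal curves.

Here is the definition. Fix any field $k$, and put $\HZ=H_1(\Gamma,\Z)$ and
$\HR=H_1(\Gamma,\R)$. The coefficient of an edge is a linear function on
$\HR$. Those functions that are not identically zero define hyperplanes, which
cut $\HR$ into closed cones called \emph{chambers}. The \emph{cographic fan}
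consists of the chambers and their faces. The ring $R(\Gamma)$ has a $k$-basis
$\{X^c : c\in\HZ\}$, and $X^cX^{c'}$ equals $X^{c+c'}$ if some cone of the fan
contains both $c$ and $c'$, and $0$ otherwise.

The principal theorem of \cite{CMKV}, also called Theorem~A there, is the
following. We write $V$ for the vertices, $\vec E$ for the oriented edges,
$s$ and $t$ for source and target, and $\bar e$ for the reverse of $e$.

\begin{teoalpha}\label{A}
Let the torus $T_\Gamma=\prod_{v\in V}\mathbb G_m$ act on
$$A(\Gamma)=k[U_e : e\in\vec E]/(U_eU_{\bar e} : e\in\vec E)$$
by $\lambda\cdot U_e=\lambda_{s(e)}\lambda_{t(e)}^{-1}U_e$. Then
$A(\Gamma)^{T_\Gamma}\cong R(\Gamma)$.
\end{teoalpha}

Most of the work in \cite{CMKV} goes into the accompanying structure theorem
\cite[Theorem~5.7]{CMKV}, which we also prove in full. For a cone $\sigma$ of
the fan, set $R(\sigma)=k[\sigma\cap\HZ]$ and
$\p_\sigma=(X^c : c\notin\sigma)$. In each ring, $\m$ denotes the ideal
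$(X^c : c\neq0)$. The remaining terms are recalled in Section~\ref{S:prelim}.

\begin{teoalpha}\label{B}
The chambers are the cones $\sigma_\phi$, one for each totally cyclic
orientation $\phi$ of $\Gamma\setminus\Es$, where $\Es$ is the set of
separating edges. Moreover:
\begin{enumerate}[(i)]
\item $R(\Gamma)$ is reduced, finitely generated and of pure dimension
$b_1(\Gamma)$, and its minimal primes are the ideals $\p_{\sigma_\phi}$;
\item $R(\Gamma)$ is Gorenstein, with a graded isomorphism
$\omega_{R(\Gamma)}\cong R(\Gamma)$;
\item $R(\Gamma)$ is seminormal;
\item its normalization is $\prod_\phi R(\sigma_\phi)$;
\item $\Spec R(\Gamma)$ is semi log canonical;
\item $\dim_k\m/\m^2$ is the number of oriented circuits of $\Gamma$;
\item $e_\m(R(\Gamma))=\sum_\phi e_\m(R(\sigma_\phi))=\sum_\phi u(\sigma_\phi)$,
where $e_\m$ is the multiplicity and $u$ is the subdiagram volume.
\end{enumerate}
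\end{teoalpha}

The proof of Theorem~\ref{A} in \cite{CMKV} combines a weight computation with
a criterion for two cycles to share a cone. The criterion is deduced there
from the Greene--Zaslavsky classification of cones \cite{GZ}. We keep the
weight computation and replace the classification by a two-line argument.
Theorem~\ref{A} then follows from the definitions, and we use it to prove
Theorem~\ref{B}.

The larger saving is in part (ii), on which (v) depends. Let $C$ be the
invariant part of the \v Cech complex of $A(\Gamma)$. Its summands are indexed
by sets of oriented edges, and the proof consists of three observations:
\begin{itemize}
\item the cohomology of $C$ is the graded dual of $R(\Gamma)$;
\item the quotient of $C$ indexed by acyclic sets has cohomology $R(\Gamma)$;
\item the remaining summands have no local cohomology.
\end{itemize}

Several proofs of (ii) are already available. The one in \cite{CMKV} shows
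that the fan is polytopal using a theorem of Amini \cite{Ami}, shells it by
the Bruggesser--Mani theorem, and applies two criteria of Ichim--R\"omer
\cite{IR}. The first of these criteria rests on Hochster's theorem that normal
affine semigroup rings are Cohen--Macaulay. Shellings can be avoided by using
the general theory of local cohomology and dualizing complexes of toric face
rings \cite{IR,OY}. Earlier, Alexeev and Nakamura \cite[Lemma~4.1]{AN} proved
the Gorenstein property for central fibers of certain toric degenerations, a
class that includes $R(\Gamma)$; see also \cite{CMKVc}. This setting gives the
quickest deduction we know from quoted results. One presents $R(\Gamma)$ as
the semigroup ring of $\{(v,h):h\geq\|v\|_1\}$ modulo its interior ideal, and
invokes Hochster's theorem and the Danilov--Stanley description of the
canonical module \cite[Theorem~6.3.5]{BH}. The work then lies in those two
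theorems. Our proof uses neither of them, and needs only local duality and the
nerve theorem for convex sets. The earlier methods do apply to more general
fans, whereas ours uses that the fan is cut out by hyperplanes.

Some ingredients are borrowed. Computing the local cohomology of torus
invariants inside the ambient ring goes back to Stanley \cite{Sta}, and Van
den Bergh \cite{VdB} organized such computations by one-parameter subgroups,
which correspond to our space $W$. The homotopy type of the complex of acyclic
sets, and its description as a nerve, are known; see \cite{BW,ERW,Hul}. This
is the weight zero case of Lemma~\ref{L:D}. What we have not found in the
literature is the comparison of Lemmas~\ref{L:C} and~\ref{L:D}, which gives
the Cohen--Macaulay property and the canonical module at once. The other parts
of Theorem~\ref{B} are proved by standard arguments, mostly direct versions of
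results cited in \cite{CMKV}. The Voronoi description of the fan and the
Torelli-type theorem of \cite{CMKV} are separate results, which we neither use
nor reprove.

\section{Preliminaries}\label{S:prelim}

This section fixes notation and states the two general facts used for the
Gorenstein property.

\subsection{Notation}
The graph may be disconnected and may have loops and multiple edges. Let $n$
be the number of unoriented edges, and write $b=b_1(\Gamma)$, $A=A(\Gamma)$ and
$R=R(\Gamma)$.

A \emph{chain} is a function $c$ on $\vec E$ with $c(\bar e)=-c(e)$. Put
$$c^+=\{e : c(e)>0\},\qquad
\partial c=\sum_{e\in c^+}c(e)\bigl(t(e)-s(e)\bigr),\qquad
(c,c')=\sum_{e\in c^+}c(e)c'(e).$$
The last formula is the standard inner product. The groups $\HZ$ and $\HR$
consist of the integral and real chains with $\partial c=0$. Two chains are
\emph{concordant} if $c(e)c'(e)\geq0$ for all $e$. An \emph{oriented circuit}
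is a cycle $\gamma\in\HZ$ that runs once around a circuit of $\Gamma$.

We regard an orientation as a subset of $\vec E$. It is \emph{totally cyclic}
if no connected component has a nonempty proper set of vertices such that all
edges between this set and its complement point the same way. For an
orientation $\phi$ of $\Gamma\setminus\Es$, put
$$\sigma_\phi=\{v\in\HR : v(e)\geq0\text{ for all }e\in\phi\}.$$

\subsection{Singularities and multiplicity}
A reduced finitely generated $k$-algebra $R$ is \emph{seminormal} if it is the
only ring $R'$ between $R$ and its normalization for which
$\Spec R'\to\Spec R$ is bijective with trivial residue field extensions.

A Gorenstein variety is \emph{semi log canonical} if it is nodal in
codimension one and the pair $(Z,\Theta)$ is log canonical, where $Z$ is the
normalization and $K_Z+\Theta$ is the pullback of the canonical divisor. Here
$\Theta$ is the conductor, that is, the reduced divisor lying over the nodes
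\cite[Section~5.1]{Kol}. The pair is \emph{log canonical} if
$K_Y-f^*(K_Z+\Theta)$ has all coefficients at least $-1$ for some log
resolution $f\colon Y\to Z$.

For a ring $R$ of dimension $b$, we have
$e_\m(R)=\lim_{j\to\infty} b!\,j^{-b}\dim_kR/\m^j$. For a chamber $\sigma$, let
$K_\sigma$ be the convex hull of its nonzero lattice points. The
\emph{subdiagram volume} is $u(\sigma)=b!\vol(\sigma\setminus K_\sigma)$, where
$\HZ$ has covolume one.

\subsection{Nerves and local cohomology}
The \emph{nerve} of a finite family of sets is the simplicial complex of
subfamilies with nonempty intersection, including the empty subfamily. We use
the convention $\widetilde H^{-1}(\emptyset;k)=k$.

\begin{fact}[Nerve theorem, {\cite[Section~4.G]{Hat}}]\label{F:nerve}
The nerve of a finite family of convex open sets in Euclidean space is
homotopy equivalent to their union. If a subfamily has the same union, the
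inclusion of its nerve is a homotopy equivalence.
\end{fact}

The second assertion holds because a partition of unity subordinate to the
subfamily defines the equivalence for both nerves.

Now let $R$ be a finitely generated positively graded $k$-algebra with $R_0=k$
and irrelevant ideal $\m$. Write $\RG$ for the derived functor of
$\m$-torsion, and $M^\vee$ for the graded $k$-dual of $M$. Recall that
$\RG(M)=M$ if $M$ is $\m$-torsion, and that $\RG(M)=0$ if some element of $\m$
acts bijectively on $M$.

\begin{fact}[Local duality, {\cite[Sections~3.5--3.6]{BH}, \cite{GW}}]
\label{F:dual}
If $H^i_\m(R)=0$ for $i\neq b$, then $R$ is Cohen--Macaulay with canonical
module $H^b_\m(R)^\vee$, compatibly with any finer grading by a lattice. If
this module is isomorphic to $R$, then $R$ is Gorenstein.
\end{fact}

\section{The ring of invariants}

In this section we prove Theorem~\ref{A}. Invariants are taken under the group
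scheme $T_\Gamma$.

\begin{proof}[Proof of Theorem~\ref{A}]
The ring $A$ has a basis of monomials $U^c=\prod_{e\in c^+}U_e^{c(e)}$, one for
each integral chain $c$. The product $U^cU^{c'}$ is $U^{c+c'}$ if $c$ and $c'$
are concordant, and $0$ otherwise. The torus scales $U^c$ by the character
$-\partial c$, so the monomials with $c\in\HZ$ form a basis of the invariants.

It remains to see that two cycles are concordant exactly when they share a
chamber. No coordinate changes sign on a chamber, which gives one direction.
If $c$ and $c'$ are concordant, then $(c+c')(e)\geq0$ forces $c(e)\geq0$ and
$c'(e)\geq0$, so every chamber containing $c+c'$ contains both. Thus
$X^c\mapsto U^c$ is an isomorphism.
\end{proof}

From now on we identify $X^c$ with $U^c$. We call $c$ the \emph{weight} of
$U^c$. The rings $A$ and $R$ are graded by weight and also by total degree in
the $U_e$. The word ``graded'' refers to both gradings.

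\section{Totally cyclic and acyclic orientations}

Three elementary lemmas contain all the graph theory that we need. The first
is the usual decomposition of a flow, and the second is due to Greene and
Zaslavsky \cite[Lemma~8.1]{GZ}.

\subsection{Circuits and chambers}

\begin{lemma}\label{L:circ}
Every $c\in\HZ$ is a sum of oriented circuits $\gamma$ with
$\gamma^+\subseteq c^+$. In particular, the finitely many elements $X^\gamma$
generate $R$.
\end{lemma}

\begin{proof}
Suppose $c\neq0$. As $\partial c=0$, every vertex entered by an edge of $c^+$
is also left by one. Follow such edges until a vertex repeats. This produces a
circuit $\gamma$ with $\gamma^+\subseteq c^+$ and $(c-\gamma)^+\subseteq c^+$.
Hence $X^c=X^\gamma X^{c-\gamma}$, and we conclude by induction on the degree.
\end{proof}

\begin{lemma}\label{L:chambers}
The map $\phi\mapsto\sigma_\phi$ is a bijection from the totally cyclic
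orientations of $\Gamma\setminus\Es$ to the chambers.
\end{lemma}

\begin{proof}
An edge is separating when it lies on no circuit. By Lemma~\ref{L:circ}, this
means that its coordinate vanishes on $\HR$. So the chambers correspond to
those orientations $\phi$ of $\Gamma\setminus\Es$ that have the form $v^+$ with
$v\in\HR$.

Such an orientation is totally cyclic, since the net flow of $v$ out of any
set of vertices is zero. Conversely, let $\phi$ be totally cyclic and
$e\in\phi$. No edge of $\phi$ leaves the set of vertices reachable from $t(e)$
along $\phi$, so this set is a whole component and contains $s(e)$. Thus
$e\in\gamma_e^+\subseteq\phi$ for some oriented circuit $\gamma_e$, and
$v=\sum_{e\in\phi}\gamma_e$ satisfies $v^+=\phi$.
\end{proof}

\subsection{Acyclic sets}
For $f\colon V\to\R$, put $df(e)=f(t(e))-f(s(e))$. Let $W$ be the space of all
chains $df$. Since $d$ is adjoint to $\partial$, we have $W=\HR^\perp$ and
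$\dim W=n-b$. For $S\subseteq\vec E$, define the convex open set
$$W_S=\{w\in W : w(e)>0\text{ for all }e\in S\},$$
and write $W_e=W_{\{e\}}$. Call $S$ \emph{acyclic} if it contains no closed
directed path. A pair $e,\bar e$ counts as such a path.

\begin{lemma}\label{L:cover}
\noindent
\begin{enumerate}[(i)]
\item A set $S$ is acyclic if and only if $W_S\neq\emptyset$.
\item For every $c\in\HZ$, the sets $W_e$ with $c(e)\geq0$ have union
$W\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A function cannot increase strictly around a closed path. Conversely, if
$S$ is acyclic, let $f(v)$ be the length of a longest directed path in $S$
ending at $v$. Then $df\in W_S$.

(ii) Let $0\neq w\in W$. Since $\sum_{e\in w^+}w(e)c(e)=(w,c)=0$, some
$e\in w^+$ has $c(e)\geq0$.
\end{proof}

\section{Geometry of cographic rings}

We now prove Theorem~\ref{B}. Its first assertion is Lemma~\ref{L:chambers}.

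\subsection{Gorenstein singularities}\label{Ss:Gor}
The ring $A$ is the tensor product of $n$ copies of the node $Q=k[x,y]/(xy)$.
For $S\subseteq\vec E$, put $A_S=A[U_e^{-1} : e\in S]$. This ring is zero if
$S$ contains both orientations of an edge. Otherwise it is a tensor product of
copies of $Q$, $k[x^{\pm1}]$ and $k[y^{\pm1}]$, so it has a basis with exactly
one monomial $U^c_S$ of each weight $c$. Let $R_S$ be the part of $A_S$ with
weights in $\HZ$.

The \v Cech complex of $A$ on the variables $U_e$ is $\bigoplus_SA_S$. The
summand $A_S$ lies in cohomological degree $|S|$, and the differential is the
alternating sum of the localization maps. Define complexes of graded
$R$-modules
$$C=\bigoplus_SR_S,\qquad C'=\bigoplus_{S\text{ not acyclic}}R_S,\qquad
D=C/C'.$$
Here $C'$ is a subcomplex because subsets of acyclic sets are acyclic.

\begin{lemma}\label{L:C}
The only cohomology of $C$ is $H^n(C)\cong R^\vee$.
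\end{lemma}

\begin{proof}
For one node there is an exact sequence of graded $Q$-modules
$$0\to Q\to k[x^{\pm1}]\oplus k[y^{\pm1}]\to Q^\vee\to0.$$
The last map sends $(f,g)$ to the functional $a\mapsto(af)_0-(ag)_0$, where the
subscript denotes the constant term. The \v Cech complex of $A$ is the tensor
product over $k$ of $n$ copies of $Q\to k[x^{\pm1}]\oplus k[y^{\pm1}]$. Its
only cohomology is therefore $(Q^\vee)^{\otimes n}=A^\vee$, in degree $n$. Now
keep the weights in $\HZ$.
\end{proof}

\begin{lemma}\label{L:D}
The only cohomology of $D$ is $H^{n-b}(D)\cong R$.
\end{lemma}

\begin{proof}
Fix $c\in\HZ$. The weight $c$ part $D_c$ has basis $U^c_S$, with $S$ acyclic.
Let $e\notin S$ with $S\cup\{e\}$ acyclic. Inverting $U_e$ kills $U_{\bar e}$,
so the localization map acts by
$$U^c_S\longmapsto
\begin{cases}
U^c_{S\cup\{e\}}&\text{if }c(e)\geq0,\\
0&\text{if }c(e)<0.
\end{cases}$$
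Thus the differential preserves the acyclic set $N=\{e\in S : c(e)<0\}$, and
$D_c$ is a direct sum of complexes $D_{c,N}$.

By Lemma~\ref{L:cover}(i), the basis of $D_{c,N}$ is indexed by the subsets
$S'=S\setminus N$ of $\{e : c(e)\geq0\}$ with $W_N\cap W_{S'}\neq\emptyset$.
These are the faces of the nerve of the family
$$\{W_N\cap W_e : c(e)\geq0\}.$$
Listing the elements of $N$ last to fix the signs, we identify $D_{c,N}$ with
the augmented cochain complex of this nerve, with the empty face in degree
$|N|$. The family has union $W_N\setminus\{0\}$ by Lemma~\ref{L:cover}(ii). So
Fact~\ref{F:nerve} gives
$$H^i(D_{c,N})\cong\widetilde H^{\,i-|N|-1}(W_N\setminus\{0\};k).$$
If $N\neq\emptyset$, then $W_N\setminus\{0\}=W_N$ is nonempty and convex, and
these groups vanish. If $N=\emptyset$, the space is $W\setminus\{0\}$, and we
get $k$ for $i=n-b$ and zero otherwise. Hence $D$ has cohomology only in degree
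$n-b$, where it is one-dimensional in each weight $c\in\HZ$.

Finally, multiplication by $X^c$ sends $U^0_S=1$ to $U^c_S$ if $c(e)\geq0$ for
all $e\in S$, and to zero otherwise. It is therefore the map
$D_0\to D_{c,\emptyset}$ that restricts cochains from the nerve of all the
$W_e$ to the nerve of those with $c(e)\geq0$. Both families cover
$W\setminus\{0\}$, so this map is an isomorphism on cohomology. A nonzero class
of weight zero, which also has total degree zero, thus generates $H^{n-b}(D)$
freely over $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(ii)]
If $S$ is not acyclic and $R_S\neq0$, then $S$ contains $\gamma^+$ for some
oriented circuit $\gamma$. So $X^\gamma\in\m$ is a unit in $R_S$, and
$\RG(R_S)=0$. As $C'$ is bounded, $\RG(C')=0$. The module $R^\vee$ is
$\m$-torsion, so Lemmas~\ref{L:C} and~\ref{L:D} give
$$R^\vee[-n]\cong\RG(C)\cong\RG(D)\cong\RG(R)[b-n]$$
in the derived category of graded $R$-modules. That is, $H^b_\m(R)\cong R^\vee$
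and $H^i_\m(R)=0$ for $i\neq b$. Now apply Fact~\ref{F:dual}.
\end{proof}

\subsection{Minimal primes and the normalization}
For a cone $\sigma$ of the fan, set $U_e=0$ for each $e$ whose coordinate is
nowhere positive on $\sigma$. This defines a surjection $R\to R(\sigma)$ with
kernel $\p_\sigma$. In the same way we obtain $R(\sigma)\to R(\tau)$ for each
face $\tau$ of $\sigma$.

\begin{proof}[Proof of Theorem~\ref{B}(i) and (iv)]
Finite generation is part of Lemma~\ref{L:circ}. For a chamber
$\sigma=\sigma_\phi$, the ring $R(\sigma)$ is a domain of dimension $b$,
because it is a finitely generated subring of $k[\HZ]$ with the same fraction
field. It is normal, being the intersection in $k[\HZ]$ of the normal rings
$$k[\{c\in\HZ : c(e)\geq0\}]\cong k[\mathbb N\times\Z^{b-1}],\qquad e\in\phi.$$
The chambers cover $\HR$, so their primes $\p_\sigma$ have zero intersection,
and none of these primes contains another. Hence $R$ is reduced and they are
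its minimal primes. The normalization of $R$ is the product of the
normalizations of the rings $R/\p_\sigma$, which is $\prod_\sigma R(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(iii)]
Let $R\subseteq R'\subseteq\prod_\sigma R(\sigma)$, with $\Spec R'\to\Spec R$
bijective and trivial on residue fields. Two homomorphisms from $R'$ to a
domain that agree on $R$ are equal, since they have the same kernel and induce
the same map on its residue field. For chambers $\sigma$ and $\sigma'$, apply
this to the maps $R'\to R(\sigma\cap\sigma')$ through $R(\sigma)$ and through
$R(\sigma')$. It follows that, for $(f_\sigma)\in R'$, the coefficient of $X^c$
in $f_\sigma$ is the same for all chambers $\sigma$ containing $c$. These
coefficients define an element of $R$ with image $(f_\sigma)$. Thus $R'=R$.
\end{proof}

\subsection{Semi log canonical singularities}
For a chamber $\sigma$, the component $Z_\sigma=\Spec R(\sigma)$ is a toric
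variety. Its reduced boundary $B_\sigma$ is the sum of the divisors
$\Spec R(\tau)$ over the facets $\tau$ of $\sigma$. As in \cite{CMKV}, we
reduce to the pairs $(Z_\sigma,B_\sigma)$.

\begin{proof}[Proof of Theorem~\ref{B}(v)]
By (ii), $\Spec R$ is Gorenstein. A point of codimension one either lies in the
torus of some $Z_\sigma$ or is a generic point of some $B_\sigma$. It therefore
lies in an open set $\{X^a\neq0\}$, where $a\in\HZ$ is in the relative interior
of a chamber or of a facet.

The ring $R[1/X^a]=R_{a^+}$ has basis $U^c_{a^+}$, $c\in\HZ$. Two basis
elements multiply to zero if their weights have opposite signs on an edge with
$a(e)=0$, and otherwise their weights add. If $a$ is interior to a chamber, the
coordinates of such edges vanish on $\HR$, and the ring is $k[\HZ]$. If $a$ is
interior to a facet $\tau$, these coordinates are multiples, not all zero, of a
primitive equation $\ell\colon\HZ\to\Z$ of $\tau$. Choose $c$ with $\ell(c)=1$
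and put $x=U^c_{a^+}$, $y=U^{-c}_{a^+}$. Then
$$R[1/X^a]\cong k[\ker\ell][x,y]/(xy),$$
and $\Spec R(\tau)$ is given here by $x=y=0$. So $\Spec R$ is nodal in
codimension one, and the conductor on $Z_\sigma$ is $B_\sigma$.

Take a toric resolution $f\colon Y\to Z_\sigma$. Its reduced boundary $B_Y$ has
simple normal crossings. The form
$d\log z_1\wedge\dots\wedge d\log z_b$ on the torus has divisor $-B_\sigma$ on
$Z_\sigma$ and $-B_Y$ on $Y$. (See \cite[Sections~2.6 and~4.3]{Ful}; these
constructions work over any field.) Hence
$K_Y=f^*(K_{Z_\sigma}+B_\sigma)-B_Y$, and the pair $(Z_\sigma,B_\sigma)$ is log
canonical.
\end{proof}

\subsection{Embedded dimension}

\begin{proof}[Proof of Theorem~\ref{B}(vi)]
The elements $X^\gamma$ span $\m/\m^2$ by Lemma~\ref{L:circ}. None of them is a
product of two monomials of $\m$, since $X^\gamma$ is squarefree in the $U_e$
and a proper subset of a circuit supports no nonzero cycle. As $\m^2$ is
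spanned by such products, the $X^\gamma$ form a basis of $\m/\m^2$.
\end{proof}

\subsection{Multiplicity}
We use the lattice point count behind \cite[Chapter~5, Theorem~3.14]{GKZ},
which treats $R$ and its components together.

\begin{proof}[Proof of Theorem~\ref{B}(vii)]
If $b=0$, then $R=k$ and all three numbers equal $1$. Assume $b>0$, and let $q$
be the number of oriented circuits. Fix a chamber $\sigma$, and let $\gamma$
run over the oriented circuits in $\sigma$. These generate $\sigma\cap\HZ$ by
Lemma~\ref{L:circ}, so
$$K_\sigma=\Bigl\{\sum a_\gamma\gamma :
a_\gamma\in\R_{\geq0},\ \sum a_\gamma\geq1\Bigr\}.$$
In particular $L_\sigma=\sigma\setminus K_\sigma$ is a bounded polyhedral
region.

Let $c\in\sigma\cap\HZ$ and $j\geq1$. Both in $R$ and in $R(\sigma)$, we have
$X^c\in\m^j$ exactly when $c$ is a sum of at least $j$ nonzero lattice points
of $\sigma$. We claim that
$$c\in(j+q)K_\sigma\ \Longrightarrow\ X^c\in\m^j\
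\Longrightarrow\ c\in jK_\sigma.$$
The second implication is immediate. For the first, write
$c=\sum a_\gamma\gamma$ with $a_\gamma\geq0$ and $\sum a_\gamma\geq j+q$. Then
$\sum\lfloor a_\gamma\rfloor\geq j$, and
$c-\sum\lfloor a_\gamma\rfloor\gamma$ is a lattice point of $\sigma$.

Consequently
$$\#(jL_\sigma\cap\HZ)\leq\dim_kR(\sigma)/\m^j
\leq\#\bigl((j+q)L_\sigma\cap\HZ\bigr).$$
Both bounds are $\vol(L_\sigma)j^b+o(j^b)$, so $e_\m(R(\sigma))=u(\sigma)$. The
same inequalities hold for $R$ with $\bigcup_\sigma L_\sigma$ in place of
$L_\sigma$. Distinct chambers overlap in measure zero, so
$e_\m(R)=\sum_\sigma u(\sigma)$.
\end{proof}

\end{document}
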